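\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Widder-Type Theorem for Mean-Field Games]{A Widder-Type Theorem for First-Order Mean-Field Games and Its Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

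\begin{abstract}
We determine when a first-order mean-field game in $\Rr^d$ has a unique equilibrium without any growth condition at infinity. We consider the quadratic Hamiltonian, the increasing coupling $m^\theta$, and bounded initial densities, which may have infinite mass. For every $\theta>0$, there is a solution with bounded value function, and its density is unique in this class. If $d\theta<2$, we prove that every local weak solution whose value function is bounded from below belongs to this class. This is an analogue of Widder's theorem for the heat equation. If $d\theta>2$, the conclusion is false: although the game is strictly monotone, a crowd of constant density with zero terminal cost has a continuum of equilibria with nonnegative value functions. In dimension one, explicit solutions show that uniqueness also fails at the critical exponent. The proofs combine a renormalized form of the Lasry--Lions inequality with comparison against expanding and collapsing solutions.
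\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), introduced in \cite{LL} and \cite{HMC}, describe equilibria in large populations of individually negligible agents. In the basic deterministic model, each agent minimizes its kinetic energy plus a cost that increases with the density of the surrounding crowd. The monotonicity argument of Lasry and Lions shows that such a game has at most one equilibrium, provided that one can integrate by parts over the state space. In $\Rr^d$, this step requires information at infinity. The available uniqueness theorems assume such information, and they do not cover even a crowd of constant density.

Here, we ask whether any condition at infinity is needed. For diffusion equations, the answer is classical. Tychonoff \cite{Ty} constructed nontrivial solutions of the heat equation with zero initial data, whereas Widder \cite{Wi} proved that nonnegative solutions are unique, whatever their growth. Widder's theorem extends to the porous medium equation \cite{AC,BCP,DK}. In an MFG, a lower bound on the value function is equally natural, because the running cost is nonnegative. We show that this bound suffices for uniqueness below a critical strength of the coupling, and does not suffice above it.

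\subsection{Whole-Space Framework}
We study the following system.

\begin{problem}\label{P}
Let $d\ge1$, $\theta>0$, $T>0$, $0\le m_0\in L^\infty(\Rr^d)$, and $g\in W^{1,\infty}(\Rr^d)$. Find $u$ and $m\ge0$ on $Q=[0,T]\times\Rr^d$ such that
\begin{equation}\label{MFG}
\begin{cases}
-u_t+\frac12|Du|^2=m^\theta,\\
m_t-\div(mDu)=0,\\
m(0)=m_0,\quad u(T)=g.
\end{cases}
\end{equation}
\end{problem}

We set $q=1+1/\theta$ and $\Ll v=-v_t+\frac12|Dv|^2$. The letter $I$ denotes a relatively open interval of $[0,T]$. Local spaces refer to the relative topology; for instance, functions in $L^\infty_\loc(Q)$ are bounded on $[0,T]\times B_R$ for each $R$.

\begin{definition}\label{def:sub}
Let $0\le\alpha\in L^q_\loc(I\times\Rr^d)$. A function $v\in L^\infty_\loc(I\times\Rr^d)$ with $Dv\in L^2_\loc(I\times\Rr^d)$ is a \emph{subsolution on $I$ with source $\alpha$} if $\Ll v\le\alpha$ in distributions. The default interval is $[0,T]$.
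\end{definition}

For a subsolution, $v+\int^t\alpha\,ds$ is nondecreasing in time. Hence, $v$ has traces in $L^1_\loc(\Rr^d)$ at the endpoints that belong to $I$.

\begin{definition}\label{def:sol}
A pair $(u,m)$ with $0\le m\in L^{1+\theta}_\loc(Q)$ is a \emph{solution} of Problem~\ref{P} if:
\begin{enumerate}
\item[(i)] $u$ is a subsolution with source $m^\theta$, $u(T)\le g$, and $m|Du|^2\in L^1_\loc(Q)$;
\item[(ii)] for all compactly supported Lipschitz functions $\psi$ on $Q$ with $\psi(T)=0$,
\begin{equation}\label{CE}
\int m_0\psi(0)+\iint m(\psi_t-Du\cdot D\psi)=0;
\end{equation}
\item[(iii)] for all $0\le\eta\in C_c^\infty(\Rr^d)$,
\begin{equation}\label{EI}
\iint m\Big[\eta\big(m^\theta+\tfrac12|Du|^2-Du\cdot Dg\big)+(u-g)Du\cdot D\eta\Big]=\int\eta\, m_0\,(u(0)-g).
\end{equation}
\end{enumerate}
We call the solution \emph{bounded} if $u\in L^\infty(Q)$.
\end{definition}

\begin{remark}
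Definition~\ref{def:sol} is the local version of the usual notion of weak solution \cite{Ca,CG,CGPT,GU}. Every classical solution satisfies it, since \eqref{EI} is then \eqref{CE} with $\psi=\eta(u-g)$. The definition contains no condition at infinity. In particular, it does not rule out that mass enters from infinity or escapes there. As on the torus, it does not determine $u$ where $m$ vanishes.
\end{remark}

On the torus, existence and uniqueness of weak solutions were proved in \cite{Ca,CG,CGPT}, and recently for nonseparable Hamiltonians in \cite{GU}. Lions \cite{Li} observed that $u$ solves a degenerate elliptic equation in space and time and obeys a comparison principle; this was extended to periodic weak solutions in \cite{Ca}. In the whole space, the planning problem was solved in \cite{OPS} for probability densities with finite second moments. On the line, \cite{CMP,Mu1,Mu2} describe compactly supported solutions in detail. The logarithmic coupling is also treated in \cite{CMP}, where uniqueness holds among solutions with finite second moments and quadratically growing value functions. Examples of nonuniqueness are known for couplings that are not monotone \cite{BF,CT} and for singular initial measures \cite{GM}. We are not aware of an earlier well-posedness result for \eqref{MFG} with infinite mass, of a uniqueness theorem without a condition at infinity, or of a counterexample showing that such a condition can be necessary.

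\subsection{Main Results}

\paragraph{\bf Bounded solutions.}
Our first result holds in all dimensions and for all exponents.

\begin{theorem}\label{T1}
Problem~\ref{P} has a solution $(u^*,m)$ with $\inf g\le u^*\le\sup g+T\|m_0\|_\infty^\theta$ such that every bounded solution $(u',m')$ satisfies, almost everywhere,
\[
m'=m,\qquad u'\le u^*,\qquad u'=u^*\ \text{ on }\{m>0\}.
\]
\end{theorem}

\paragraph{\bf Uniqueness without growth conditions.}
For weak couplings, a one-sided bound is enough.

\begin{theorem}\label{T2}
Let $d\theta<2$, and let $(u,m)$ be a solution of Problem~\ref{P} with $u$ bounded from below. Then $u$ is bounded. Consequently, $m$ is the density of Theorem~\ref{T1}, and $u=u^*$ a.e.\ on $\{m>0\}$.
\end{theorem}

\paragraph{\bf Sharpness of the exponent.}
If $m_0=1$ and $g=0$, the bounded solution is $(T-t,1)$, in which nobody moves. For strong couplings, there are other equilibria.

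\begin{theorem}\label{T3}
Let $d\theta>2$, or let $d=1$ and $\theta=2$. Then Problem~\ref{P} with $m_0=1$ and $g=0$ has a continuum of solutions with $u\ge0$ and pairwise different densities.
\end{theorem}

Thus, $\theta=2/d$ is the threshold in every dimension, and on the line uniqueness for all data holds exactly when $\theta<2$. We do not settle the borderline case $\theta=2/d$ for $d\ge2$.

The following heuristic, which is not used in the proofs, explains the exponent. In a nontrivial equilibrium, agents move toward the origin to avoid the congestion caused by those who arrive from farther away. The agents that start at distance about $Y$ have mass $Y^d$ and speed $Y$. They are stopped by a cost $m^\theta\sim Y^2$, and then occupy a volume $Y^{d-2/\theta}$. If $d\theta<2$, these volumes are summable over dyadic $Y$, so infinite mass would accumulate in a finite volume.

Section~\ref{S2} contains the renormalized monotonicity inequality and the barriers. Theorems~\ref{T1}, \ref{T2}, and~\ref{T3} are proved in Sections~\ref{S3}, \ref{S4}, and~\ref{S5}, respectively.

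\section{Preliminaries}\label{S2}

\subsection{Notation}
Single integrals are over $\Rr^d$ and double integrals are over $Q$, unless indicated otherwise. Relations between measurable functions hold almost everywhere. Given a solution $(u,m)$, we write
\[
f=m^\theta,\qquad \Dd=\partial_t-Du\cdot D,\qquad \Ee=m\big(1+f+\tfrac12|Du|^2\big).
\]
Note that $m|Du|\le\Ee$ and $f^q=m^{1+\theta}$. Primes denote the same objects for a second solution. We also set $\gamma=2/(2+d\theta)$, so that $2\gamma>1$ exactly when $d\theta<2$.

\subsection{Approximation}\label{S22}
If $v$ is a subsolution with source $\alpha$ and $v(T)\le g$, we extend $v$ by $g+\frac12\|Dg\|_\infty^2(t-T)$ and $\alpha$ by $0$ for $t>T$. The terminal inequality says precisely that the extension is a subsolution for all positive times. As in \cite{FGM}, we regularize with a kernel that is one-sided in time, so that test functions have the correct terminal values. Fix a smooth probability density $\varrho$, compactly supported in $(0,1)\times B_1$ and radial in space, and set
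\[
v^\eps(t,x)=\int_0^1\!\!\int_{B_1} v(t+\eps s,x+\eps y)\varrho(s,y)\,dy\,ds .
\]
By Jensen's inequality, $\Ll v^\eps\le\alpha^\eps$. Moreover, $v^\eps\to v$ at Lebesgue points and $v^\eps(0)\to v(0)$ in $L^1_\loc$. The function $v^\eps(T)$ depends only on $g$. It converges uniformly to $g$, and its gradient converges boundedly a.e.\ to $Dg$.

\begin{lemma}\label{L:max}
If $v,v'$ are subsolutions with sources $\alpha,\alpha'$, then $\max(v,v')$ is a subsolution with source $\alpha1_{\{v\ge v'\}}+\alpha'1_{\{v<v'\}}$.
\end{lemma}

\begin{proof}
Let $\beta$ be smooth, with $0\le\beta'\le1$ and $\beta=0$ on $(-\infty,0]$. By convexity,
\[
\Ll\big(v^\eps+\beta(v'^\eps-v^\eps)\big)\le(1-\beta')\alpha^\eps+\beta'\alpha'^\eps .
\]
Let $\eps\to0$, and then let $\beta'\uparrow1_{(0,\infty)}$.
\end{proof}

\begin{lemma}\label{L:en}
For any solution, the integral of $\Ee$ over $(0,T)\times B_1(x_0)$ is bounded in terms of $d$, $\theta$, $T$, $\|g\|_{W^{1,\infty}}$, and the suprema of $|u|$ and $m_0$ over $|x-x_0|<2$.
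\end{lemma}

\begin{proof}
Take $\eta=\chi^\ell$ in \eqref{EI}, where $\chi$ is a cutoff between the two balls and $\ell\ge2q$ is an integer. The terms containing $Dg$ or $D\eta$ are bounded by $\frac14\eta m|Du|^2+Cm\chi^{\ell-2}$. Since $(\ell-2)(1+\theta)\ge\ell$, Young's inequality gives $Cm\chi^{\ell-2}\le\frac12\eta m^{1+\theta}+C1_{B_2(x_0)}$.
\end{proof}

The next lemma lets us test the continuity equation with nonlinear functions of $u$ and of a competitor.

\begin{lemma}\label{L:chain}
Let $(u,m)$ be a solution, $v$ a subsolution on $I$ with source $\alpha$, and $w=v-u$. Let $\Psi(t,x,a,b)$ be of class $C^1$ with $\Psi_b\ge0$, and let $\zeta\ge0$ be Lipschitz with compact support in $I\times\Rr^d$. If $T\in I$, assume that $v(T)\le g$ and $\Psi(T,x,a,0)=0$. Then, with $\Psi$ and its derivatives evaluated at $(t,x,u,w)$,
\begin{multline}\label{chain}
\int m_0\,\zeta\Psi\big|_{t=0}+\iint m\Psi\,\Dd\zeta\\
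+\iint m\zeta\Big[\Psi_t-Du\cdot D_x\Psi-\Psi_a\big(f+\tfrac12|Du|^2\big)+\Psi_b\big(f-\alpha+\tfrac12|Dw|^2\big)\Big]\le0 .
\end{multline}
\end{lemma}

\begin{proof}
For smooth $\phi$, we have $\Dd\phi=-\Ll\phi+\frac12|D\phi-Du|^2-\frac12|Du|^2$. Set
\[
r_\eps=f^\eps-\Ll u^\eps+\tfrac12|Du^\eps-Du|^2\ge0 .
\]
Then
\begin{equation}\label{Du}
\Dd u^\eps=r_\eps-f^\eps-\tfrac12|Du|^2,\qquad
\Dd w^\eps\ge f^\eps-\alpha^\eps+\tfrac12|Dv^\eps-Du|^2-r_\eps .
\end{equation}
Take $\psi=\eta(u^\eps-u^\eps(T))$ in \eqref{CE}. By the first relation in \eqref{Du}, $\iint\eta mr_\eps$ converges to the difference of the two sides of \eqref{EI}. Hence, $mr_\eps\to0$ in $L^1_\loc(Q)$.

Now take $\psi=\zeta\Psi(t,x,u^\eps,w^\eps)$. This is admissible, because $w^\eps(T)=0$ if $T\in I$. Apply the chain rule and \eqref{Du}. The functions $u^\eps,w^\eps$ converge boundedly a.e.\ on the support of $\zeta$, their initial values converge in $L^1_\loc$, and $mf^\eps,m\alpha^\eps$ converge in $L^1_\loc$. The remaining term, $m\zeta\Psi_b|Dv^\eps-Du|^2$, is nonnegative, and Fatou's lemma applies to it along a subsequence.
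\end{proof}

Let $(u,m)$ and $(u',m')$ be solutions with the same $g$, let $w=u'-u$, and let $\beta\in C^1$ be nondecreasing with $\beta(0)=0$. Apply \eqref{chain} to $(u,m)$ with $v=u'$ and $\Psi=\beta(b)$, and to $(u',m')$ with $v=u$ and $\Psi=-\beta(-b)$. The sum is a renormalized Lasry--Lions inequality:
\begin{multline}\label{cross}
\int(m_0-m_0')\zeta\beta(w)\big|_{t=0}+\iint(m-m')\beta(w)\zeta_t+\iint\zeta\beta'(w)\Bb\\
\le\iint\beta(w)(mDu-m'Du')\cdot D\zeta,
\end{multline}
where $\Bb=(m-m')(f-f')+\frac12(m+m')|Dw|^2\ge0$.

\begin{remark}\label{R:half}
Let $g=0$, let $\Pi$ be a half-space, and let $\sigma$ be the reflection in $\partial\Pi$. If $v=u\circ\sigma$, then $w^\eps=0$ on $\partial\Pi$. Therefore, if $\Psi(t,x,a,0)\equiv0$, the test function in the last proof remains Lipschitz after multiplication by $1_\Pi$, and \eqref{chain} holds with all integrals restricted to $x\in\Pi$. For the same reason, when $v'=v\circ\sigma$, Lemma~\ref{L:max} applies to $v+1_\Pi(v'-v)_+$, with the source changed only on $\{x\in\Pi,\ v<v'\}$.
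\end{remark}

\subsection{Barriers}\label{S23}
A \emph{barrier} on $I\subset[0,T)$ is a pair $(v,\mu)$ on $I\times\Rr^d$ with the following properties: $v$ is locally Lipschitz and $\{v>0\}$ is bounded; $\mu\ge0$ is continuous; $\Ll v\le\mu^\theta$, with equality on $\{\mu>0\}$; and $\mu_t-\div(\mu Dv)=0$ in distributions. Lemma~\ref{L:chain} holds with a barrier in place of $(u,m)$, by the same proof, because $v$ need not be mollified. Hence, \eqref{cross} holds with $(u',m')=(v,\mu)$ and $m_0'=\mu(0)$.

\begin{lemma}\label{L:bar}
Let $(u,m)$ be a solution with $u\ge0$, and let $(v,\mu)$ be a barrier on $I$. Let $E_0,E_1\Subset I$ satisfy $\sup E_0<\inf E_1$. Suppose that $|E_1|>0$ and $v\le u$ for $t\in E_1$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $|E_0|>0$ and $v\le u$ on $\{t\in E_0,\ \mu>0\}$;
\item[(b)] $E_0=\{0\}$ and $\mu(0)\le m_0$.
\end{enumerate}
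Then $v\le u$ on $\{\sup E_0<t<\inf E_1,\ \mu>0\}$.
\end{lemma}

\begin{proof}
Let $w=v-u$ and $\beta(b)=b_+^2$. Since $\{w>0\}$ is bounded, no spatial cutoff is needed. In case (a), define $\chi(t)$ by $\chi(0)=0$ and $\chi'=1_{E_0}/|E_0|-1_{E_1}/|E_1|$. In case (b), set $\chi(0)=1$ and $\chi'=-1_{E_1}/|E_1|$. In both cases, $\chi'\mu\beta(w)=0$ and $\chi'm\beta(w)\ge0$. Thus, \eqref{cross} with $\zeta=\chi$ gives $m=\mu$ on $\{w>0,\ \chi>0\}$. Then \eqref{chain}, with $\Psi=\beta(b)$ and $\zeta=(1+t)\chi$, gives $\iint\chi m\beta(w)\le0$. Hence, $\chi\mu\beta(w)=0$.
\end{proof}

Our barriers come from the following family. Let $\kappa>0$ and $x_1\in\Rr^d$, and let $R(t)>0$ and $P(t)$ solve
\begin{equation}\label{ode}
\ddot R=-\kappa R^{-1-d\theta},\qquad \dot P=-\tfrac\kappa2R^{-d\theta}.
\end{equation}
Define
\begin{equation}\label{V}
V=P-\frac{\dot R}{2R}|x-x_1|^2,\qquad
\mu=R^{-d}\Big[\frac\kappa2\Big(1-\frac{|x-x_1|^2}{R^2}\Big)\Big]_+^{1/\theta}.
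\end{equation}
Then $\Ll V=\frac\kappa2R^{-d\theta}(1-|x-x_1|^2/R^2)$, and $\mu$ is transported by the velocity $-DV=(\dot R/R)(x-x_1)$. If $\dot R>0$, then $(V,\mu)$ is a barrier on compact time intervals.

In particular, for $d\theta\ne2$, $R_0>0$, $K_0\in\Rr$, and a shifted time $s>0$, we may take
\begin{equation}\label{ss}
R=R_0s^\gamma,\qquad V=K_0-c_1R_0^2s^{2\gamma-1}-\frac{\gamma|x-x_1|^2}{2s},\qquad c_1=\frac{\gamma(1-\gamma)}{2(2\gamma-1)} .
\end{equation}
For $d=1$, these are the self-similar solutions of \cite{CMP}. They satisfy $\mu^\theta\le R^2/s^2$ and
\begin{equation}\label{edge}
V\ge K_0-\frac{\gamma}{1-\gamma}\,c_1R_0^2s^{2\gamma-1}\quad\text{on }\{\mu>0\}.
\end{equation}

\section{Proof of Existence and Uniqueness of Bounded Solutions}\label{S3}

For bounded solutions, we show that the flux at infinity vanishes by testing with successive powers of the difference of the value functions. Each power gains one factor of the gradient of a slowly varying weight. Finitely many steps then compensate for the growth of the volume.

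\begin{proposition}\label{P:comp}
Let $(u,m)$ and $(u',m')$ be bounded solutions with the same $g$ and with $m_0'\le m_0$. Then $m=m'=0$ on $\{u'>u\}$.
\end{proposition}

\begin{proof}
Set $w=u'-u$, $\beta(b)=b_+^n$ with $n\ge2$, and $\zeta=\exp(-\eps\sqrt{1+|x|^2})$ with $\eps\le1/2$. Thus, $|D\zeta|\le\eps\zeta$. This weight is admissible in \eqref{chain}, by truncation: apart from the nonnegative term containing $|Dw|^2$, all integrands have uniformly bounded integrals over unit cylinders, by Lemma~\ref{L:en} and Young's inequality. Below, $C$ does not depend on $\eps$ or $n$.

Apply \eqref{chain} to $(u,m)$ with $v=u'$ and $\Psi=e^{t-a}\beta(b)$. After absorbing the term containing $D\zeta$, we obtain
\begin{equation}\label{p1}
\int\zeta m_0\beta(w(0))+\iint\zeta\beta(w)\Ee\le C\iint\zeta\beta'(w)\,m(f'-f)_+ .
\end{equation}
Similarly, \eqref{chain} for $(u',m')$, with $v=u$ and $\Psi=-e^{a-t}\beta(-b)$, gives
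\begin{equation}\label{p2}
\iint\zeta\beta(w)\Ee'\le C\int\zeta m_0'\beta(w(0))+C\iint\zeta\beta'(w)\,m'(f-f')_+ .
\end{equation}
Let $A_n=\iint\zeta w_+^n(\Ee+\Ee')$. By \eqref{cross},
\begin{equation}\label{p3}
n\iint\zeta w_+^{n-1}\Bb\le\eps A_n .
\end{equation}
If $m'>m$, then $f'-f\le C(m')^{\theta-1}(m'-m)$. Together with the symmetric statement, this yields
\[
\big(m(f'-f)_++m'(f-f')_+\big)^2\le C\,\Bb\,(\Ee+\Ee').
\]
Combining \eqref{p1}--\eqref{p3} with $m_0'\le m_0$ and the Cauchy--Schwarz inequality, we find $A_n\le C(n\eps A_nA_{n-1})^{1/2}$. Hence, $A_n\le Cn\eps A_{n-1}$. Since $A_1\le C\eps^{-d}$ by Lemma~\ref{L:en}, it follows that $A_{d+2}\le C\eps$. Letting $\eps\to0$ gives $w_+(\Ee+\Ee')=0$.
\end{proof}

The following compactness statement is also used in Section~\ref{S5}.

\begin{lemma}\label{L:comp}
Let $(u_j,m_j)$ satisfy Definition~\ref{def:sol}(i) on $[0,T]\times B_j$. Suppose that \eqref{CE}, and the inequality ``$\le$'' in \eqref{EI}, hold with initial data $m_{0,j}$, up to errors that tend to zero for each fixed test function. Suppose that $u_j$ and $m_{0,j}$ are locally uniformly bounded and that $m_{0,j}\to m_0$ in $L^1_\loc$. Then, along a subsequence, $u_j\to u$ a.e.\ and $m_j^\theta\rightharpoonup m^\theta$ in $L^q_\loc(Q)$, where $(u,m)$ solves Problem~\ref{P}.
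\end{lemma}

\begin{proof}
The proof of Lemma~\ref{L:en} bounds $m_j^{1+\theta}$ and $m_j|Du_j|^2$ in $L^1_\loc(Q)$. The inequality $\Ll u_j\le m_j^\theta$ then bounds $Du_j$ in $L^2_\loc$ and $u_j$ in $BV_\loc$. Along a subsequence, $u_j\to u$ a.e., $m_j\rightharpoonup m$ in $L^{1+\theta}_\loc$, $m_j^\theta\rightharpoonup\bar f$ in $L^q_\loc$, and $-m_jDu_j\rightharpoonup m\xi$ in $L^{2(1+\theta)/(2+\theta)}_\loc$. Here, we used the lower semicontinuity of the convex functional $\iint\eta|J|^2/m$ of the density and the flux, which also gives $m|\xi|^2\in L^1_\loc$.

The limit $u$ is a subsolution with source $\bar f$ and $u(T)\le g$, and \eqref{CE} holds with $\xi$ in place of $-Du$. Since $u_j(0)\le u_j(t)+\int_0^tm_j^\theta\,ds$, we also have $\limsup\int\eta m_{0,j}u_j(0)\le\int\eta m_0u(0)$. Set
\[
X=\limsup_j\iint\eta m_j^{1+\theta},\qquad
W=\iint m\big[\eta(\tfrac12|\xi|^2+\xi\cdot Dg)-(u-g)\xi\cdot D\eta\big].
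\]
Then
\begin{equation}\label{two}
X+W\le\int\eta m_0(u(0)-g)\le W+\iint\eta m\big(\bar f-\tfrac12|Du+\xi|^2\big).
\end{equation}
The first inequality is the limit of \eqref{EI}. For the second, test the limit continuity equation with $\eta(u^\eps-u^\eps(T))$, and use
\[
u^\eps_t+\xi\cdot Du^\eps\ge-\bar f^\eps+\tfrac12|Du^\eps+\xi|^2-\tfrac12|\xi|^2 .
\]
On the other hand, $m_j^{1+\theta}=m_j^{1+\theta}/(1+\theta)+(m_j^\theta)^q/q$, so lower semicontinuity and Young's inequality give
\[
X\ge\iint\eta\Big(\frac{m^{1+\theta}}{1+\theta}+\frac{\bar f^q}{q}\Big)\ge\iint\eta m\bar f .
\]
All these inequalities must be equalities. Therefore, $\bar f=m^\theta$, $\xi=-Du$ on $\{m>0\}$, and \eqref{two} reduces to \eqref{EI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\textbf{Step 1 (Existence).}
We use a $p$-Laplacian regularization, as in \cite{GU}. Write $\nabla=(\partial_t,D)$. For $0<\delta\le1$, let $u$ minimize
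\[
\int_0^T\!\!\int_{B_j}\Big(\frac1q(\Ll u)_+^q+\frac\delta{2q}|\nabla u|^{2q}\Big)-\int_{B_j}m_0u(0)
\]
over $u\in W^{1,2q}((0,T)\times B_j)$ with $u(T)=g$. The integrand is a strictly convex, coercive $C^1$ function of $\nabla u$ with $2q$-growth. With $m=(\Ll u)_+^{1/\theta}$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_0^T\!\!\int_{B_j}\Big[m(-\psi_t+Du\cdot D\psi)+\delta|\nabla u|^{2q-2}\nabla u\cdot\nabla\psi\Big]=\int_{B_j}m_0\psi(0)
\end{equation}
for $\psi\in W^{1,2q}$ with $\psi(T)=0$. For $\psi\ge0$, the function $\bar u=\sup g+\|m_0\|_\infty^\theta(T-t)$ satisfies \eqref{EL} with ``$\ge$'', and the constant $\inf g$ satisfies it with ``$\le$''. Testing with $(u-\bar u)_+$ and $(\inf g-u)_+$ and using strict convexity, we get $\inf g\le u\le\bar u$.

Comparing the value of the functional at $u$ and at $g$ gives $\delta\|\nabla u\|_{2q}^{2q}\le C_j$. Hence, we can choose $\delta$ so small that $\delta\|\nabla u\|_{2q-1}^{2q-1}\le1/j$. Then \eqref{EL} gives \eqref{CE} up to an error $O(1/j)$. With $\psi=\eta(u-g)$, it gives ``$\le$'' in \eqref{EI} up to such an error. Lemma~\ref{L:comp} provides a solution $(u,m)$ with $\inf g\le u\le M:=\sup g+T\|m_0\|_\infty^\theta$.

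\textbf{Step 2 (Uniqueness).}
Let $(u',m')$ be another bounded solution. By Proposition~\ref{P:comp}, applied in both directions, $m=m'=0$ on $\{u\ne u'\}$. Take $\beta(b)=b$ and $\zeta=\eta(x)$ in \eqref{cross}. The right-hand side vanishes, so $\Bb=0$ and $m=m'$.

\textbf{Step 3 (The largest value function).}
This step follows the construction on the torus in \cite{GU}. Let $\mathcal V$ be the set of bounded subsolutions $v\ge u$ with source $f$ and $v(T)\le g$. Inequality \eqref{p1} holds with $u'=v$ and $f'=f$, since its proof used only that $u'$ is a subsolution. Hence, $v=u$ on $\{m>0\}$ and $v(0)=u(0)$ on $\{m_0>0\}$. It follows that $Dv=Du$ on $\{m>0\}$ and that $(v,m)$ is a solution.

By Lemma~\ref{L:max}, $\max(v,M)$ is a subsolution with source zero. It is therefore nondecreasing in time, and $v\le M$. The set $\mathcal V$ is closed under maxima and increasing limits, so it has a largest element $u^*$. Any bounded subsolution $v$ with source $f$ and $v(T)\le g$ satisfies $v\le\max(v,u)\le u^*$. This completes the proof.
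\end{proof}

\section{Proof of Uniqueness in the Subcritical Regime}\label{S4}

Throughout this section, $d\theta<2$. We first show that $u$ grows at most quadratically, and then that it grows no faster than the cost of moving to the origin in a straight line. This allows us to compare $u$ with the cost of reaching a ball. An iteration on the radius of the ball gives a bound that does not depend on $u$.

We need a version of the path-averaging estimate of \cite{Ca,CS} that keeps the exact coefficient of the distance.

\begin{lemma}\label{L:path}
Let $v$ be a subsolution with source $\alpha$, and let $(t,x)$ and $(s,y)$ be Lebesgue points of $v$ with $h=s-t>0$. For every $\rho>0$,
\begin{equation}\label{path}
v(t,x)\le v(s,y)+\frac{|x-y|^2}{2h}+C\rho^2h^{2\gamma-1}+C\rho^{-d/q}h^{\frac{2\gamma-1}{1+\theta}}\|\alpha\|_{L^q(\mathcal T)} .
\end{equation}
Here, $C=C(d,\theta)$, and $\mathcal T$ is the tube of spatial radius $\rho h^\gamma$ around the segment from $(t,x)$ to $(s,y)$.
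\end{lemma}

\begin{proof}
Let $\omega(\tau)=\min(\tau-t,s-\tau)^\gamma$ and
\[
X_z(\tau)=x+\frac{\tau-t}{h}(y-x)+\rho\,\omega(\tau)z,\qquad z\in B_1 .
\]
Since $\Ll v^\eps\le\alpha^\eps$,
\[
v^\eps(t,x)\le v^\eps(s,y)+\int_t^s\Big(\tfrac12|\dot X_z|^2+\alpha^\eps(\tau,X_z)\Big)d\tau .
\]
Because $\int_t^s\dot\omega=0$ and $2\gamma>1$, we have $\int_t^s|\dot X_z|^2\le|x-y|^2/h+C\rho^2h^{2\gamma-1}$. By H\"older's inequality, the average over $z$ of the last term is at most
\[
C\|\alpha^\eps\|_{L^q(\mathcal T)}\Big(\int_t^s(\rho\omega)^{-d\theta}\,d\tau\Big)^{1/(1+\theta)} .
\]
Finally, $1-\gamma d\theta=2\gamma-1>0$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Adding a constant to $u$ and $g$, we may assume that $u\ge0$. In Steps 1--3, constants may depend on the solution.

\textbf{Step 1 (Quadratic growth).}
Let $M_1$ be the essential supremum of $u$ on $(0,T)\times B_1$. We claim that
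\begin{equation}\label{harnack}
u(t,x)\le C\Big(M_1+\frac{1+|x|^2}{T-t}\Big).
\end{equation}
As in the porous medium theory \cite{AC}, we compare with a source solution. Let $(t_1,x_1)$ be an interior Lebesgue point of $u$ with $u(t_1,x_1)=2K_0>0$, and set $\tau=(T-t_1)/2$. Use \eqref{ss} with $s=t-t_1$ and with $R_0$ defined by $c_1R_0^2\tau^{2\gamma-1}=K_0$. Then $V\le K_0$, and $V\le0\le u$ for $s\ge\tau$.

On the support of $\mu$, we have $|x-x_1|^2/s\le R_0^2s^{2\gamma-1}$, which tends to zero with $s$. Hence, \eqref{path} with $\rho=1$ gives $u\ge K_0\ge V$ on this support for all small $s$. By Lemma~\ref{L:bar}(a), $u\ge V$ on $\{0<s<\tau,\ \mu>0\}$.

By \eqref{edge}, there is $\lambda=\lambda(d,\theta)\in(0,1)$ such that $V\ge K_0/2$ on $\{s<\lambda\tau,\ \mu>0\}$. For $\lambda\tau/2<s<\lambda\tau$, the radius of the support satisfies $R^2\ge cK_0\tau$, with $c=c(d,\theta)>0$. Thus, either $cK_0\tau\le(1+|x_1|)^2$, or the support contains $B_1$ at these times and $K_0\le2M_1$. This proves \eqref{harnack}.

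\textbf{Step 2 (Growth of the energy).}
Fix $T_1<T_1'<T$. By \eqref{harnack}, there is $A>0$ such that $u\le\frac A2(1+|x|^2)$ for $t<T_1'$. Set
\[
Z(t,x,a)=e^{8At}\big(A(1+|x|^2)-a\big).
\]
At $a=u$ and for $t<T_1'$, we have $Z\ge\frac A2e^{8At}(1+|x|^2)$. Since $2A|x||Du|\le4A^2|x|^2+\frac14|Du|^2$,
\[
Z_t-Du\cdot D_xZ-Z_a\big(f+\tfrac12|Du|^2\big)\ge f .
\]
Apply \eqref{chain} with $v=u$, $\Psi=-(S-Z)_+^2$, and a nonincreasing time cutoff between $T_1$ and $T_1'$. The function $\Psi$ is supported in $\{A|x|^2\le2S\}$, and we obtain
\[
2\int_0^{T_1}\!\!\int(S-Z)_+\,mf\le\int m_0(S-Z)_+^2\big|_{t=0}\le CS^{2+d/2}.
\]
Taking $S$ to be a large multiple of $r^2$ yields
\begin{equation}\label{growth}
\int_0^{T_1}\!\!\int_{B_r}f^q\le Cr^{d+2}\qquad(r\ge1).
\end{equation}

\textbf{Step 3 (Comparison with the cost of reaching a ball).}
Fix $x_0\in\Rr^d$. Apply \eqref{path} to the extension of $u$, with $\rho=1$, $y=x$, and $s=2T-t$. This shows that $u\le g+o(1)$ as $t\to T$, locally uniformly in $x$. Hence, for every $T_2<T$ sufficiently close to $T$,
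\begin{equation}\label{term}
u\le1+\sup g\quad\text{on }(2T_2-T,T)\times B_3(x_0).
\end{equation}
Choose $T_1\in(T_2,T)$ and a Lebesgue point $(s,y)\in(T_2,T_1)\times B_1$. For $t<T_2$ and $|x|\ge1$, use \eqref{path} with $\rho=\eps|x|$, $\eps\le1$. By \eqref{growth},
\[
u(t,x)\le C+\frac{|x-y|^2}{2(s-t)}+C\eps^2|x|^2+C\eps^{-d/q}|x|^{2/q}.
\]
Since $q>1$ and $\eps$ is arbitrary,
\begin{equation}\label{sharp}
u(t,x)\le\frac{|x|^2}{2(s-t)}+o(|x|^2)\quad\text{as }|x|\to\infty,\text{ uniformly in }t<T_2 .
\end{equation}
For $1\le L\le2$ and $t<T_2$, define
\[
\phi_L(t,x)=1+\sup g+\frac{(|x-x_0|-L)_+^2}{2(T_2-t)},\qquad K(L)=\esssup_{t<T_2}\,(u-\phi_L)_+ .
\]
Note that $\Ll\phi_L=0$. Because $s>T_2$, estimate \eqref{sharp} shows that $U_L=\{t<T_2,\ u>\phi_L\}$ is bounded. By \eqref{term} and the local boundedness of $u$, this set stays away from $t=T_2$. In particular, $K(L)\le K(2)<\infty$.

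\textbf{Step 4 (A universal bound).}
From now on, $C$ depends only on $d$, $\theta$, $T$, and $\|m_0\|_\infty$. Let $1\le L<L'\le2$. Apply \eqref{chain} with $v=\phi_L$, $\Psi=-\beta(-b)$, and $\zeta=1$ near $U_L$, where $\beta$ is as in the proof of Lemma~\ref{L:max}. Letting $\beta'\uparrow1_{(0,\infty)}$ gives
\[
\iint_{U_L}f^q\le\int m_0\big(u(0)-\phi_L(0)\big)_+ .
\]
Where the last integrand is positive, $\phi_L(0)-\phi_{L'}(0)\le K(L')$. For $|x-x_0|\ge2$, this difference is at least $(L'-L)(|x-x_0|-2)/T$. Therefore,
\begin{equation}\label{it1}
\iint_{U_L}f^q\le CK(L)\Big(1+\frac{K(L')}{L'-L}\Big)^d .
\end{equation}

By Lemma~\ref{L:max}, $v=\max(u,\phi_L)$ is a subsolution on $[0,T_2)$ with source $f1_{U_L}$. It equals $\phi_L$ near $t=T_2$. Given a Lebesgue point $(t,x)$, consider the segment that joins it to $(T_2,\bar x)$, where $\bar x$ is the point of $\overline{B_L(x_0)}$ nearest to $x$. Choose $(s,y)$ on this segment with $s$ close to $T_2$. Then
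\[
v(s,y)+\frac{|x-y|^2}{2(s-t)}=\phi_L(t,x).
\]
Hence, \eqref{path} gives $K(L)\le C\rho^2+C\rho^{-d/q}\|f\|_{L^q(U_L)}$ for every $\rho>0$. If $K(L)>0$, we choose $\rho^2=K(L)/(2C)$ and obtain $K(L)^{q+d/2}\le C\iint_{U_L}f^q$. Together with \eqref{it1}, this implies
\[
K(L)\le C\Big(1+\frac{K(L')}{L'-L}\Big)^\nu,\qquad \nu=\frac{2d\theta}{2+d\theta}<1 .
\]
By Young's inequality,
\[
K(L)\le\tfrac12K(L')+C(L'-L)^{-\nu/(1-\nu)} .
\]
As in \cite{GG}, we iterate along $L_j=2-r^j$, where $r\in(0,1)$ satisfies $r^{\nu/(1-\nu)}>1/2$. Since $K(2)<\infty$, we conclude that $K(1)\le C$. Thus, $u\le\sup g+C$ on $(0,T_2)\times B_1(x_0)$. The constant depends on neither $T_2$ nor $x_0$, so $u$ is bounded. Theorem~\ref{T1} gives the remaining assertions.
\end{proof}

\section{Proof of Nonuniqueness}\label{S5}

Throughout this section, $g=0$. For $d\theta>2$, we add mass outside a large ball and adjust its amount to produce a prescribed effect near the origin. We then let the radius tend to infinity. The difficulty is to bound the solutions locally up to time $T$, which Theorem~\ref{T2} shows to be impossible for $d\theta<2$. We measure the effect near the origin by
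\[
N(m)=\int_0^T\!\!\int_{B_1}m^\theta .
\]

\subsection{Propagation of large values}

\begin{proposition}\label{P:prop}
Let $d\theta>2$, $L\ge1$, and $N_0>0$. There is $K=K(L,N_0,d,\theta,T)$ with the following property. Let $(u,m)$ be a solution with $u\ge0$ and $m_0\ge1$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $u\ge K$ on $E\times\{|x|\ge L\}$ for some $E\subset(0,T)$ with $|E|>0$;
\item[(b)] $m_0^\theta\ge K$ on $\{|x|\ge L\}$.
\end{enumerate}
Then $N(m)>N_0$.
\end{proposition}

\begin{proof}
Since $u(t,x)\le\int_t^Tm^\theta(s,x)\,ds$, it suffices to show that, for large $K$, we have $u>N_0/|B_1|$ on $J\times B_1$ for some interval $J$. In case (a), let $t_1\in(0,T)$ be a density point of $E$. In case (b), set $t_1=0$.

\textbf{Step 1 (An expanding barrier for $t_1\le T/2$).}
Now $2\gamma-1<0$ and $c_1<0$. Use \eqref{ss} with $s=t-t_1+s_0$, and set
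\[
R_0=\rho s_0^{-\gamma},\qquad |x_1|=\rho+L+1,\qquad
K_0=-\frac{\gamma|c_1|}{2(1-\gamma)}R_0^2(3s_0)^{2\gamma-1}.
\]
There is $\ell=\ell(d,\theta)\ge3$ such that $V\le0$ for $s\ge\ell s_0$. We fix $s_0=T/(4\ell)$, so that $V\le0$ for $t\ge3T/4$. With $c,C>0$ depending only on $d,\theta,T$, we have $V\le C\rho^2$ and $\mu^\theta\le C\rho^2$ for $t\ge t_1$. By \eqref{edge}, $V\ge c\rho^2$ on $\{s_0\le s\le3s_0,\ \mu>0\}$.

For $t$ close to $t_1$, the support of $\mu$ lies in $\{|x|\ge L\}$. Hence, if $K\ge C\rho^2$, Lemma~\ref{L:bar} applies: in case (a) with $E_0\subset E$ just after $t_1$, and in case (b) with $E_0=\{0\}$. If $2^\gamma\rho>\rho+L+2$, the support of $\mu$ contains $B_1$ for $2s_0<s<3s_0$, and there $u\ge c\rho^2$. It remains to take $\rho$ large.

\textbf{Step 2 (A collapsing barrier for $t_1>T/2$).}
Set $k=d\theta/2>1$. For large $Y$, use \eqref{ode}--\eqref{V} on $[0,t_1]$ with $x_1=0$, $\kappa=2Y^{2k}$, and
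\[
\dot R=-\Big(E_*+\frac\kappa kR^{-2k}\Big)^{1/2},\qquad R(0)=Y,\qquad R(t_1)=L .
\]
The travel time from $Y$ to $L$ is of order $Y$ if $E_*=0$, and it is at most $Y/\sqrt{E_*}$. Hence, such an $E_*$ exists, and $0<E_*\le4Y^2/T^2$. The choice of $\kappa$ gives $\mu(0)\le1\le m_0$.

Normalize $P$ by $P(t_1)=\frac12L\dot R(t_1)-1$. Since $\dot R<0$, the function $V$ increases with $|x|$. Thus, $V\ge P$, and $V(t_1)\le-1$ on $B_L$. On the support of $\mu$, $V$ is bounded above by a constant depending on $Y,L,d,\theta,T$. We require $K$ to exceed this constant, and define
\[
v=\min\Big\{V,\ K,\ C_*-\frac{|x|^2}{2(t+1)}\Big\},
\]
with $C_*$ so large that $v=V$ on the support of $\mu$. The last two functions in the minimum solve $\Ll\phi=0$, so $(v,\mu)$ is a barrier on $[0,t_1)$. For $t\in E$ slightly smaller than $t_1$, we have $v\le0\le u$ on $B_L$ and $v\le K\le u$ outside $B_L$. By Lemma~\ref{L:bar}(b), $u\ge V\ge P$ on $\{t<T/4,\ \mu>0\}$.

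For $t<T/4$, the concavity of $R$ gives $R(t)\ge Y/2$. Integrating the equation for $P$, we get
\[
\frac{P(t)+1}{\sqrt\kappa}\ge\frac12\int_L^{Y/2}r^{-2k}\Big(\frac{E_*}\kappa+\frac{r^{-2k}}k\Big)^{-1/2}dr-\frac L2\Big(\frac{E_*}\kappa+\frac{L^{-2k}}k\Big)^{1/2}.
\]
Because $k>1$, we have $E_*/\kappa\to0$ as $Y\to\infty$, uniformly in $t_1$. The right-hand side therefore converges uniformly to
\[
\frac{L^{1-k}}2\Big(\frac{\sqrt k}{k-1}-\frac1{\sqrt k}\Big)>0 .
\]
Thus, $u>N_0/|B_1|$ on $(0,T/4)\times B_1$ if we choose first $Y$ and then $K$ sufficiently large.
\end{proof}

\subsection{The supercritical case}

\begin{proof}[Proof of Theorem~\ref{T3} for $d\theta>2$]
For $n\in\mathbb N$ and $\lambda\ge0$, let $(u_{n,\lambda},m_{n,\lambda})$ be the solution $(u^*,m)$ of Theorem~\ref{T1} with initial density $1+\lambda1_{\{|x|\ge n\}}$. In particular, $u_{n,\lambda}\ge0$.

\textbf{Step 1 (Radial monotonicity).}
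We use Aleksandrov's reflection method and omit the indices. Let $\Pi$ be an open half-space containing the origin, and let $\sigma$ be the reflection in $\partial\Pi$. Then $(u\circ\sigma,m\circ\sigma)$ is the solution of Theorem~\ref{T1} for $m_0\circ\sigma$, and $m_0\le m_0\circ\sigma$ in $\Pi$. All functions $\Psi$ in the proof of Proposition~\ref{P:comp} vanish at $b=0$. By Remark~\ref{R:half}, that proof applies in $\Pi$ and shows that
\[
m=m\circ\sigma=0\quad\text{on }\{x\in\Pi,\ u>u\circ\sigma\}.
\]
By the same remark, $u\circ\sigma+1_\Pi(u-u\circ\sigma)_+$ is a bounded subsolution with source $(m\circ\sigma)^\theta$ and nonpositive terminal trace. The maximality proved in Step 3 of Theorem~\ref{T1} gives $u\le u\circ\sigma$ in $\Pi$.

The map $(x,\Pi)\mapsto(x,\sigma x)$, with $x\in\Pi$, smoothly parametrizes the pairs $(x,y)$ with $|x|<|y|$. By Fubini's theorem,
\begin{equation}\label{mono}
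u(t,x)\le u(t,y)\quad\text{for a.e.\ }(t,x,y)\text{ with }|x|<|y|.
\end{equation}

\textbf{Step 2 (Normalization and passage to the limit).}
Fix $N_0>T|B_1|$. For each $n$, the function $\lambda\mapsto N(m_{n,\lambda})$ is continuous, by Lemma~\ref{L:comp} and the bounds and uniqueness in Theorem~\ref{T1}. It equals $T|B_1|$ at $\lambda=0$. By Proposition~\ref{P:prop}(b), it exceeds $N_0$ for large $\lambda$. Hence, there is $\lambda_n$ with $N(m_{n,\lambda_n})=N_0$.

Let $L\ge1$, and let $K$ be given by Proposition~\ref{P:prop}. If $u_{n,\lambda_n}>K$ on a subset of $(0,T)\times B_L$ of positive measure, then \eqref{mono} would imply condition (a) of that proposition, a contradiction. Therefore,
\[
0\le u_{n,\lambda_n}\le K\quad\text{on }(0,T)\times B_L,\ \text{ for all }n .
\]
The initial densities equal $1$ on $B_n$. Lemma~\ref{L:comp} now gives a solution with $m_0=1$, $u\ge0$, and $N(m)=N_0$. Different values of $N_0$ give different densities.
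\end{proof}

\subsection{The critical case on the line}

\begin{proof}[Proof of Theorem~\ref{T3} for $d=1$ and $\theta=2$]
As in \cite{Ma}, we use the complex Burgers equation. If $F=-u_x+i\sqrt2\,m$, then $F_t+FF_x=0$ is equivalent to the continuity equation together with the spatial derivative of the Hamilton--Jacobi equation. Fix $a>0$, and set
\[
k=\frac{\pi}{2\sqrt2\,T},\qquad G(z)=\sqrt2\,(1+ae^{kz}),\qquad z=z_1+iz_2,\quad 0\le z_2\le\sqrt2\,T .
\]
We define $z(t,x)$ by $x=z-i(T-t)G(z)$, that is,
\begin{equation}\label{impl}
z_2=(T-t)\operatorname{Re}G(z),\qquad x=z_1+(T-t)\operatorname{Im}G(z).
\end{equation}
For fixed $z_1$, the ratio $z_2/\operatorname{Re}G$ increases from $0$ to $T$ with positive derivative. Thus, the first equation determines $z_2$ smoothly in terms of $(t,z_1)$. In the strip, $\operatorname{Im}G\ge0$ and $\operatorname{Im}G'\ge0$. Hence, $1-i(T-t)G'$ has real part at least $1$, and $x$ is a strictly increasing function of $z_1$. Moreover, $x\ge z_1$, and $x-z_1\to0$ as $z_1\to-\infty$. Therefore, $z(t,x)$ is well defined and smooth on $Q$, and $F=iG(z(t,x))$ solves $F_t+FF_x=0$.

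Define
\[
m=\frac{\operatorname{Re}G(z)}{\sqrt2}\ge1,\qquad
u(t,x)=T-t+\int_{-\infty}^x\operatorname{Im}G(z(t,y))\,dy\ge0 .
\]
As $x\to-\infty$, $F-i\sqrt2$ and its derivatives decay exponentially. Integrating the real part of the Burgers equation from $-\infty$ thus gives $-u_t+\frac12u_x^2=m^2$. At $t=0$, we have $z_2=\sqrt2\,T$ and $m=1$. At $t=T$, we have $z_2=0$, so $u=0$ and $m=1+ae^{kx}$. Hence, each $a>0$ gives a different classical solution.
\end{proof}

\end{document}
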